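\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pres}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\var}{var}

\title{The regularity threshold for compensation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\pi:X\to Y$ be an infinite-to-one factor map on an irreducible shift of finite type. We show that the relative equilibrium states of $f$ over fully supported measures have full support and positive relative entropy whenever $\sum_n\exp(-2\sum_{k\le n}\var_k f)=\infty$, and that this condition is optimal for every $\pi$. We then construct a Walters-type compensation function with $\var_n f=O(1/n)$, and prove a dichotomy. If $\pi$ is finite-to-one and onto on some shift of finite type inside $X$, the series above gives the exact threshold for Walters-type compensation functions. Otherwise every such function has $\liminf n\var_n f>0$. These results sharpen both main theorems of Antonioli. We also confirm his conjecture that a factor map between subshifts need not have a continuous compensation function.
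\end{abstract}

\section{Introduction}

A factor map $\pi:X\to Y$ between subshifts usually loses entropy, and a compensation function is a potential which accounts exactly for the loss. The notion is due to Boyle and Tuncel \cite{BT} and was developed by Walters \cite{W}; see \cite{BP} for a survey. A function $f\in C(X)$ is a \emph{compensation function} if the topological pressures satisfy $\Pres_X(f+\phi\circ\pi)=\Pres_Y(\phi)$ for all $\phi\in C(Y)$. Writing $h(\mu\mid\nu)=h(\mu)-h(\nu)$ when $\pi\mu=\nu$, this is equivalent to
\begin{equation}\label{eq:comp}
\max_{\pi\mu=\nu}\Big\{h(\mu\mid\nu)+\int f\,d\mu\Big\}=0\qquad\text{for every }\nu\in\M(Y).
\end{equation}
Indeed, $h(\nu)$ and $\max_{\pi\mu=\nu}\{h(\mu)+\int f\,d\mu\}$ are concave and upper semicontinuous in $\nu$, and the definition says that they have the same Legendre transform. For any $f\in C(X)$, a measure attaining the maximum in \eqref{eq:comp} is a \emph{relative equilibrium state} of $f$ over $\nu$.

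Call a subshift $X_0\subset X$ a \emph{finite-to-one subfactor} if $\pi|_{X_0}$ is finite-to-one and onto $Y$. Antonioli \cite{A} distinguished two opposite ways in which \eqref{eq:comp} can hold.

\begin{defn}
A compensation function is of \emph{oracle-type} if all its relative equilibrium states over fully supported measures have full support and positive relative entropy.
\end{defn}

\begin{defn}
A compensation function is of \emph{Walters-type} if some finite-to-one subfactor carries all its relative equilibrium states.
\end{defn}

For an infinite-to-one map on an irreducible shift of finite type, he proved that summable variation forces oracle-type, and he constructed a Walters-type function with $\var_n f=O(\log n/n)$, so that $\sum(\var_nf)^p<\infty$ for all $p>1$. This leaves open where the transition takes place, and whether its position depends on $\pi$.

We answer both questions. Theorem \ref{thm:oracle} replaces summable variation by
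\[
\sum_n\exp\Big(-2\sum_{k\le n}\var_k f\Big)=\infty ,
\]
which allows $\var_nf=1/(2n)$, and shows for every $\pi$ that no weaker bound on the variations will do. Theorem \ref{thm:upper} gives a Walters-type function with $\var_nf=O(1/n)$ whenever $X$ is sofic. One might then expect convergence of the series to be the exact condition for Walters-type functions to exist. Theorem \ref{thm:dich} shows that this is true if and only if $\pi$ has a finite-to-one subfactor of finite type. For all other maps the variations must be of order at least $1/n$ at every large scale. As a result we can decide, for every $\pi$ and every nonincreasing sequence $a_n\to0$, whether there is a Walters-type function with $\var_nf=O(a_n)$ (Corollary \ref{cor:class}). The last section shows that no constant in $O(1/n)$ works for all maps, and proves the conjecture with which \cite{A} ends.

\section{Preliminaries}

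We write $T$ for the shift on every space, $\M(X)$ for the invariant probability measures, $[w]$ for the cylinder of $w$ at the origin, and $S_Nf=\sum_{0\le i<N}f\circ T^i$. As in \cite{A}, variations are two-sided:
\[
\var_n f=\max\{|f(x)-f(x')| : x_{[-n,n]}=x'_{[-n,n]}\}.
\]
A \emph{modulus} is a nonincreasing sequence $a=(a_n)_{n\ge1}$ tending to $0$, and $A_n=a_1+\dots+a_n$. We say that $f$ \emph{has modulus $a$} if $\var_nf\le a_n$ for all large $n$. The relevant condition is
\begin{equation}\tag{B}\label{B}
\sum_{n}e^{-2A_n}=\infty .
\end{equation}

A conjugacy changes the variations by at most a bounded shift of the index, and all our conditions on moduli are invariant under such shifts. So we may assume that $\pi$ is a $1$-block code. When $X$ is an irreducible shift of finite type we take it to be the edge shift of an irreducible graph $G=(V,E)$, with $\pi$ a labelling of the edges. The initial vertex of the edge $x_0$ is denoted $s(x)$. A \emph{diamond} is a pair of distinct paths with the same initial vertex, terminal vertex and label. The map $\pi$ is infinite-to-one exactly when there is a diamond \cite[Theorem 8.1.16]{LM}.

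Our results have nonrelative precedents. Condition \eqref{B} is a two-sided form of Berbee's uniqueness condition for $g$-measures \cite{Be}, and the potentials in Lemma \ref{lem:hof} are modelled on Hofbauer's \cite{H}. Chazottes, Kucherenko and Quas \cite{CKQ} construct potentials which freeze on any given subshift, and show that summable variation prevents freezing. Jiang, Li and Sun \cite{JLS} show for expanding maps that the threshold for freezing is a condition which in our notation reads $\liminf A_n/\log n=0$. The first case of Corollary \ref{cor:class} is a relative counterpart of their result. The second case cannot occur when $Y$ is a point. In the relative setting, Yoo \cite{Y} proved full support for measures of maximal relative entropy, and \cite{AAY} bounds the number of ergodic relative equilibrium states under summable variation. The existence of a finite-to-one subfactor of finite type is property P2 of Han, Marcus and Wu \cite{HMW}, who characterize it for a special class of codes.

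We use three known lemmas. The first is from \cite{Y}; see also \cite[Lemma 2.1]{A}.

\begin{lem}\label{lem:yoo}
Let $X$ be an irreducible shift of finite type, $\pi$ infinite-to-one, and $Z\subsetneq X$ a subshift with $\pi(Z)=Y$. Then there is a diamond $(u,v)$ such that $u$ occurs in $Z$ and $v$ does not.
\end{lem}

The second is Krieger's marker lemma, in the form of \cite[Lemma 2.2]{Bo}.

\begin{lem}\label{lem:marker}
Let $Y$ be a subshift and $R>p>1$. There is a clopen $F\subset Y$ such that the sets $T^iF$, $0\le i<p$, are disjoint, and such that $y_{[-R,R]}$ has a period less than $p$ whenever $T^iy\notin F$ for all $|i|<p$.
\end{lem}

The third is the averaging step in Misiurewicz's proof of the variational principle \cite[Theorem 9.10]{Wb}. The measure $\mu'$ is a limit point of the averages of the laws of $T^ix^{(N)}$, $0\le i<N$.

\begin{lem}\label{lem:mis}
Let $f\in C(X)$, and let $x^{(N)}$ be random points of $X$ whose images all have law $\nu\in\M(Y)$. Then there is $\mu'\in\M(X)$ with $\pi\mu'=\nu$ and
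\[
h(\mu')+\int f\,d\mu'\ \ge\ \limsup_{N\to\infty}\frac1N\Big(H\big(x^{(N)}_{[0,N)}\big)+\E\,S_Nf(x^{(N)})\Big).
\]
\end{lem}

Finally, a probability vector $p$ of finite entropy and numbers $b_m\ge0$ satisfy
\begin{equation}\label{eq:gibbs}
H(p)-\sum_m p_mb_m\le\log\sum_m e^{-b_m},
\end{equation}
with equality when $p_m$ is proportional to $e^{-b_m}$.

\section{Oracle-type compensation functions}

The first theorem gives the optimal form of \cite[Theorem 3.1]{A}. Like that result, it concerns arbitrary potentials.

\begin{thm}\label{thm:oracle}
Let $\pi:X\to Y$ be an infinite-to-one factor map on an irreducible shift of finite type, and let $a$ be a modulus.
\begin{enumerate}
\item Suppose \eqref{B} holds and $f$ has modulus $a$. Then every relative equilibrium state of $f$ over a fully supported measure has full support and positive relative entropy. In particular, a compensation function with modulus $a$ is of oracle-type.
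\item Suppose \eqref{B} fails. Then there is a function with modulus $a$ none of whose relative equilibrium states, over any measure, has full support.
\end{enumerate}
\end{thm}

For the first part we follow \cite{Y} and \cite{A} in exchanging one side of a diamond for the other at random places. Here the places are chosen by a renewal process adapted to the variations of $f$. All other losses are bounded by a constant per exchange, which lets us reach the borderline of \eqref{B}.

\begin{lem}\label{lem:swap}
Suppose $f$ has a modulus satisfying \eqref{B}, and $\mu$ is a relative equilibrium state of $f$ over some $\nu$. If $(u,v)$ is a diamond and $\mu[u]>0$, then $\mu[v]>0$ and $h(\mu\mid\nu)>0$.
\end{lem}

\begin{proof}
Suppose that $\mu[v]=0$ or $h(\mu\mid\nu)=0$. Put $\ell=|u|$, $\rho=\mu[u]/(2\ell)$ and
\[
W(t)=2\int_0^{t/2}\var_{\lfloor s\rfloor}f\,ds .
\]
Then $W$ is concave and nondecreasing, $W(0)=0$, and $W(t)=o(t)$. Since $W(2n+2)=2\sum_{k=0}^n\var_kf$, condition \eqref{B} gives $\sum_me^{-W(m/\rho)}=\infty$. By the equality case of \eqref{eq:gibbs}, there is a probability vector $p$ on some finite set $\{1,\dots,q\}$ with
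\begin{equation}\label{eq:choice}
H(p)-\sum_mp_mW(m/\rho)\ \ge\ 1+2\ell+2\ell\|f\|_\infty .
\end{equation}
Let $\bar m$ be its mean, and let $(\omega_j)_{j\in\Z}$ be the stationary $0$--$1$ renewal process with gap law $p$. It has density $1/\bar m$ and entropy $H(p)/\bar m$.

Let $x$ have law $\mu$, independently of $\omega$, and write $\bx=x_{[0,N)}$. For large $N$, the word $u$ occurs at least $N\mu[u]/2$ times in $\bx$ with probability at least $\mu[u]/4$. So the event that $\bx$ contains $R=\lceil\rho N\rceil$ disjoint occurrences of $u$ has probability $\theta\ge\mu[u]/4$. On this event choose such occurrences by a fixed rule depending on $\bx$, starting at $c_1<\dots<c_R$, and put $J=\{c_j:\omega_j=1\}$. Off the event put $J=\emptyset$. Let $x'$ be obtained from $x$ by replacing $u$ with $v$ at the positions in $J$, and write $\bx'=x'_{[0,N)}$. Then $\pi x'=\pi x$, and
\[
\kappa:=\E|J|=\theta R/\bar m\ \ge\ \frac{\rho\,\mu[u]}{4q}\,N .
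\]

We first estimate the entropy. We have
\[
H(\bx,J)=H(\bx)+\theta H(\omega_1,\dots,\omega_R)\ge Nh(\mu)+\kappa H(p),
\]
and $H(\bx')=H(\bx,J)-H(\bx,J\mid\bx')$. If $\mu[v]=0$, then almost surely every occurrence of $v$ in $\bx'$ meets a replaced interval, so there are at most $2\ell|J|$ occurrences. The set $J$ is a subset of their positions, and $(\bx',J)$ determines $\bx$. Hence $H(\bx,J\mid\bx')\le2\ell\kappa$. If instead $h(\mu\mid\nu)=0$, we use that $(\bx,\bx')$ determines $J$ and that $\bx'$ determines $\pi\bx$. This gives $H(\bx,J\mid\bx')\le H(\bx\mid\pi\bx)=o(N)$. In both cases
\begin{equation}\label{eq:ent}
H(\bx')\ge Nh(\mu)+\kappa\big(H(p)-2\ell\big)-o(N).
\end{equation}

Next we estimate $|S_Nf(x)-S_Nf(x')|$. Each replaced interval contributes at most $2\ell\|f\|_\infty$. A coordinate at distance $d\ge1$ from the replaced intervals contributes at most $\var_{d-1}f$. Thus a run of $g$ coordinates between two consecutive replaced intervals contributes at most $W(g)$, and the two end runs together contribute at most $W(2N)=o(N)$. The indices $j$ and $j+m$ are consecutive renewals with probability $p_m/\bar m$. Since $\sum_j(c_{j+m}-c_j)\le mN$, concavity gives
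\[
\sum_{j=1}^{R-m}W(c_{j+m}-c_j)\le R\,W(mN/R)\le R\,W(m/\rho).
\]
Therefore
\begin{equation}\label{eq:energy}
\E\,S_Nf(x')\ge N\int f\,d\mu-\kappa\Big(2\ell\|f\|_\infty+\sum_mp_mW(m/\rho)\Big)-o(N).
\end{equation}

By \eqref{eq:choice}, \eqref{eq:ent} and \eqref{eq:energy},
\[
H(\bx')+\E\,S_Nf(x')\ge N\Big(h(\mu)+\int f\,d\mu\Big)+\kappa-o(N).
\]
As $\kappa/N$ is bounded below, Lemma \ref{lem:mis} gives a measure over $\nu$ which does strictly better than $\mu$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:oracle}]
Let $\mu$ be a relative equilibrium state over a fully supported $\nu$. Its support maps onto $Y$. If the support were not $X$, Lemma \ref{lem:yoo} would give a diamond with $\mu[u]>0=\mu[v]$, contrary to Lemma \ref{lem:swap}. So $\mu$ has full support, and Lemma \ref{lem:swap} applied to any diamond gives $h(\mu\mid\nu)>0$.
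\end{proof}

For the second part we need a potential which outweighs the entropy of the visits to a clopen set $D$. Write $h_\mu(D)$ for the entropy of the process $(1_D\circ T^i)_{i\in\Z}$.

\begin{lem}\label{lem:hof}
Suppose \eqref{B} fails. Let $D\subset X$ be clopen and $C\ge0$. There is a function $f$ with modulus $a$, vanishing on every orbit that misses $D$, such that
\[
h_\mu(D)+C\mu(D)+\int f\,d\mu\le-\mu(D)\qquad\text{for all }\mu\in\M(X).
\]
\end{lem}

\begin{proof}
Let $D$ depend on the coordinates in $[-r,r]$, where $r\ge1$. Put $d(x)=\inf\{|i|:T^ix\in D\}$ and
\[
f(x)=-t\,1_D(x)-a_{d(x)+r},
\]
with $a_\infty=0$ and $t$ to be chosen. If $x$ and $x'$ agree on $[-n,n]$ with $n\ge r$, then either $d(x)=d(x')$ or both exceed $n-r$. So $\var_nf\le a_n$.

By ergodic decomposition it is enough to prove the inequality for ergodic $\mu$ with $\mu(D)>0$. Let $p$ be the law of the return time to $D$, and put $b_g=2A_{\lfloor(g-1)/2\rfloor}$, with $A_0=0$. Then $\sum_ge^{-b_g}<\infty$. If $x\in D$ has return time $g$, then $S_gf(x)\le-t-b_g+2A_r$. The formulas of Abramov and Kac, together with \eqref{eq:gibbs}, give
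\begin{align*}
h_\mu(D)+\int f\,d\mu&\le\mu(D)\Big(H(p)-\sum_gp_gb_g+2A_r-t\Big)\\
&\le\mu(D)\Big(\log\sum_ge^{-b_g}+2A_r-t\Big).
\end{align*}
It remains to take $t$ large.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:oracle}]
Let $(u',v')$ be a diamond. The graph $G$ is not a single cycle, so there is a simple cycle $\gamma$ and an edge $e$ not in $\gamma$ which leaves the base vertex of $\gamma$. Choose a path $\alpha$ beginning with $e$ and leading to the diamond, and a path $\beta$ leading from the diamond and ending with $e$. Put
\[
u=\gamma^j\alpha u'\beta,\qquad v=\gamma^j\alpha v'\beta,\qquad\text{where }|\gamma^j|\ge|\alpha u'\beta|.
\]
Occurrences of words from $\{u,v\}$ at distinct positions cannot overlap. Indeed, the prefix $\gamma^j$ of the later one would cover the first edge of $\alpha$ or the last edge of $\beta$ in the earlier one, and $e$ is not in $\gamma$.

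Hence replacing every $v$ by $u$ defines a sliding block code $\Phi:X\to X$ with $\pi\Phi=\pi$, whose image contains no $v$. A point $x$ is determined by $\Phi(x)$ and its visits to $D=[v]$, so $h(\mu)\le h(\Phi\mu)+h_\mu(D)$. Take $f$ from Lemma \ref{lem:hof} with $C=0$. Since $f\circ\Phi=0$,
\[
h(\mu)+\int f\,d\mu\le h(\Phi\mu)+\int f\,d(\Phi\mu)-\mu[v].
\]
As $\mu$ and $\Phi\mu$ have the same image, every relative equilibrium state has $\mu[v]=0$.
\end{proof}

\section{Walters-type compensation functions}

We first remove the logarithm from Antonioli's construction \cite[Theorem 4.1]{A}.

\begin{thm}\label{thm:upper}
Every factor map on a sofic shift has a Walters-type compensation function $f$ with $\var_nf=O(1/n)$.
\end{thm}

How much further one can go depends on the map.

\begin{thm}\label{thm:dich}
Let $\pi:X\to Y$ be an infinite-to-one factor map on an irreducible shift of finite type.
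\begin{enumerate}
\item If $\pi$ has a finite-to-one subfactor of finite type, then there is a Walters-type compensation function with modulus $a$ if and only if $\sum_ne^{-2A_n}<\infty$.
\item If it has none, then every Walters-type compensation function satisfies $\liminf_n n\var_nf>0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:class}
Let $a$ be a modulus. A Walters-type compensation function with $\var_nf=O(a_n)$ exists if and only if
\[
\liminf_n\frac{A_n}{\log n}>0\ \text{ in case 1},\qquad\qquad\liminf_n\,na_n>0\ \text{ in case 2}.
\]
\end{cor}

\begin{proof}
The terms $e^{-cA_n}$ are nonincreasing, so if they are summable then $ne^{-cA_n}\to0$. Hence they are summable for some $c>0$ exactly when $\liminf A_n/\log n>0$. This settles case 1. In case 2, combine Theorem \ref{thm:dich} with Theorem \ref{thm:upper}.
\end{proof}

The two criteria are different. For example, the modulus
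\begin{equation}\label{eq:modulus}
a_n=\frac1{j\,2^{j^2}}\qquad\text{for }2^{j^2}\le n<2^{(j+1)^2},\ j\ge1,
\end{equation}
with $a_1=a_2$, has $A_n/\log n\to\infty$ and $\liminf na_n=0$.

Most of the work lies in the second part of Theorem \ref{thm:dich}, where a shift of finite type has to be built from a potential. We cut the points of $Y$ into pieces from a finite list, in such a way that long periodic words can be inserted at the cuts. After the insertion, $f$ behaves like a weight on the edges of a finite graph. The cycles of weight zero in this graph cover $Y$ and contain no diamond, and they supply the subfactor.

\subsection{Proof of Theorem \ref{thm:upper}}

We use the subfactor of Marcus, Petersen and Williams \cite{MPW}, as in \cite{A}, but count words by dyadic subdivision. The use of dyadic blocks is in the spirit of \cite{CKQ}.

Let $\A$ be the alphabet of $X$. Present $X$ by an essential labelled graph with vertex set $V$, and order its edges. Call a path \emph{minimal} if it is lexicographically least among the paths with the same endpoints and the same image in $Y$. Let $\U$ be the set of words of $X$ presented by minimal paths. Subpaths of minimal paths are minimal, so $\U$ is closed under taking subwords. Every word of $Y$ has at least one and at most $B=|V|^2$ preimages in $\U$. It follows that the set $X_0$ of points all of whose subwords lie in $\U$ is a finite-to-one subfactor. Put
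\[
r(x)=\inf\{n\ge0:x_{[-n,n]}\notin\U\},\qquad \lambda=\log(4B|\A|),\qquad f(x)=-\frac{3\lambda}{r(x)+1}.
\]
Then $f$ vanishes exactly on $X_0$, and $\var_nf\le3\lambda/(n+2)$.

For words $w$ over $\A$ whose length is a power of $2$, define
\[
q(w)=\begin{cases}1/(2B)&\text{if }w\in\U,\\ 1/(2|\A|)&\text{if }w\notin\U\text{ and }|w|=1,\\ \frac12q(w')q(w'')&\text{if }w=w'w''\notin\U\text{ and }|w'|=|w''|.\end{cases}
\]
By induction on the length, the sum of $q(w)$ over the words with any given image is at most $\frac12+\frac12=1$. Let $b(w)$ be the number of dyadic subwords of $w$, including $w$ itself, which are not in $\U$. A second induction gives
\[
-\log q(w)\le\log(2B)+\lambda\,b(w),
\]
the inductive step being $\log2+2\log(2B)\le\log(2B)+\lambda$.

Let $\mu\in\M(X)$ and $\epsilon_j=\mu\{x:x_{[0,2^j)}\notin\U\}$. The two properties of $q$ give
\[
H\big(x_{[0,2^k)}\mid\pi x_{[0,2^k)}\big)\le\E\big[-\log q(x_{[0,2^k)})\big]\le\log(2B)+\lambda\sum_{j=0}^k2^{k-j}\epsilon_j .
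\]
If $x_{[0,2^j)}\notin\U$, then $2^j\ge r(x)+1$. Dividing by $2^k$ and letting $k\to\infty$, we find
\[
h(\mu\mid\pi\mu)\le\lambda\sum_{j\ge0}2^{-j}\epsilon_j\le2\lambda\int\frac{d\mu(x)}{r(x)+1}=-\frac23\int f\,d\mu .
\]
So $h(\mu\mid\pi\mu)+\int f\,d\mu\le0$, with equality exactly when $\mu(X_0)=1$. Every measure on $Y$ lifts to $X_0$, and the theorem follows from \eqref{eq:comp}. \qed

\subsection{Proof of the first part of Theorem \ref{thm:dich}}

If \eqref{B} holds, a compensation function with modulus $a$ has a fully supported relative equilibrium state by Theorem \ref{thm:oracle}. It cannot be of Walters-type, since $X$ itself is not a finite-to-one subfactor.

Suppose \eqref{B} fails, and let $Z$ be a finite-to-one subfactor of finite type. A preimage in $Z$ of a point with dense forward orbit is forward asymptotic to an irreducible component of $Z$, and that component maps onto $Y$. So we may take $Z$ irreducible. It then has no diamonds, so the number of its words with a given label is bounded by some $B$. Choose $r$ such that $Z$ is $r$-step, and let $D$ be the set of $x$ for which $x_{[0,r]}$ does not occur in $Z$.

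If $T^ix\notin D$ for all $i$ in an interval $I$, then $x_I$ occurs in $Z$. Given $\pi x$ and the times of the visits to $D$, there are therefore at most $|E|$ choices for $x$ at each visit and at most $B$ choices on each interval between visits. Hence
\[
h(\mu\mid\pi\mu)\le h_\mu(D)+\mu(D)\log(B|E|).
\]
The function given by Lemma \ref{lem:hof} with $C=\log(B|E|)$ satisfies $h(\mu\mid\pi\mu)+\int f\,d\mu\le-\mu(D)$. The left side is zero for measures on $Z$, and $\mu(D)=0$ only for such measures. So $f$ is a Walters-type compensation function. \qed

\subsection{Cutting the points of $Y$}

For the rest of this section, $f$ is a Walters-type compensation function with subfactor $X_0$, and
\begin{equation}\label{eq:small}
\liminf_n n\var_nf=0 .
\end{equation}
We must produce a finite-to-one subfactor of finite type. For periodic $\xi\in Y$ let $Q_\xi=X_0\cap\pi^{-1}(\xi)$, a finite set of periodic points. We use two consequences of \eqref{eq:comp}:
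\begin{itemize}
\item[(W1)] $h(\mu\mid\pi\mu)+\int f\,d\mu\le0$ for all $\mu\in\M(X)$.
\item[(W2)] For each periodic $\xi\in Y$, the function $f$ has mean zero on the orbit of some point of $Q_\xi$.
\end{itemize}
The second holds because a relative equilibrium state over the orbit of $\xi$ is carried by finitely many periodic orbits in $X_0$.

The cutting procedure combines Ramsey's theorem with the marker lemma. Salo and T\"orm\"a \cite{ST} used this combination to characterize the codes which have a sliding block right inverse.

For a nonempty word $w$ over the alphabet of $Y$, let $M(w)$ be the $V\times V$ matrix which counts the paths labelled $w$, with entries truncated at $2$. With arithmetic also truncated at $2$, the map $M$ is a homomorphism onto a finite semigroup, and $M(w)\ne0$ exactly when $w$ occurs in $Y$. For each nonzero idempotent $e$ of this semigroup choose $u_e$ with $M(u_e)=e$, and let $\xi^e=u_e^\infty\in Y$. We make the following choices, in order.
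\begin{enumerate}
\item Choose $m\ge1$ with $2^m\ge|Q_{\xi^e}|$ for all $e$.
\item Choose $p$ such that every word $w$ of length $p$ contains $m+2$ consecutive nonempty subwords with the same idempotent matrix. Such a $p$ exists by Ramsey's theorem, applied to the colouring of pairs $i<j$ by $M(w_{[i,j)})$.
\item Let $P$ consist of the points of $Y$ of period less than $p$, together with the orbits of the points $\xi^e$. Let $Q=\bigcup_{\xi\in P}Q_\xi$.
\item Choose a common multiple $k$ of the lengths $|u_e|$ and the periods of the points of $Q$, such that $e_\xi:=M(\xi_{[0,k)})$ is idempotent for all $\xi\in P$. Note that $e_{\xi^e}=e$.
\item Choose $R>\max(p,2k)$ so large that every word of $Y$ of length $2R+1$ with a period less than $p$ equals $\xi_{[-R,R]}$ for some $\xi\in P$. Take $F$ from Lemma \ref{lem:marker}.
\end{enumerate}

Let $y\in Y$, and call $i$ a \emph{marker} if $T^iy\in F$. We define \emph{cuts} of two kinds, each with a \emph{type} in $P$. For each marker $i$, choose $m+2$ consecutive subwords of $y_{[i,i+p)}$ with a common idempotent matrix $e$, by a rule depending only on that word. The position $c$ at which the second of them begins is a \emph{Ramsey cut}, of type $\xi^e$. Every integer $c$ at distance at least $p+2k$ from all markers is a \emph{periodic cut}. Its type is the unique $\xi\in P$ which agrees with $T^cy$ on $[-R,R]$.

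The cuts and their types are computed from $y$ by a sliding block code, and every integer is within $2p+2k$ of a cut. To consecutive cuts $c<c'$ of types $\xi,\eta$ we attach the \emph{letter} $(\xi,y_{[c,c')},\eta)$. Only finitely many letters occur. If both cuts are periodic and $c'=c+1$, the letter is $(\xi,\xi_0,T\xi)$ and we call it a \emph{slide}. All other letters are \emph{links}.

\begin{lem}\label{lem:link}
For each link $(\xi,w,\eta)$ there is a factorization $w=w'w''$ such that
\[
M(w'')=M(w)=e_\xi M(w)e_\eta,
\]
and there are pairwise distinct loops $\ell(z)$, $z\in Q_\xi$, labelled $w'$, with $\ell(z)$ based at $s(z)$.
\end{lem}

\begin{proof}
Let the link come from cuts $c<c'$. At least one is a Ramsey cut, because two nonadjacent periodic cuts with no periodic cut between them are separated by a marker and its Ramsey cut.

If $c$ is periodic, $y$ continues from $c$ with two copies of $\xi_{[0,k)}$, and we let $w'$ be the first. If $c$ is a Ramsey cut, $y$ continues with $m+1$ words of matrix $e_\xi$, and we let $w'$ consist of the first $m$. In both cases $M(w')=e_\xi$, and $w'$ is followed by another word of matrix $e_\xi$. Similarly $c'$ is preceded by a word of matrix $e_\eta$, namely $\eta_{[-k,0)}$ or the first of its Ramsey subwords. These three words lie in $[c,c')$ and are disjoint, since markers are at least $p$ apart and at least $p+2k$ from periodic cuts. The identities follow from idempotence.

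The paths $z_{[0,k)}$, $z\in Q_\xi$, are distinct loops labelled $\xi_{[0,k)}$. If $c$ is periodic we take these. Suppose $c$ is a Ramsey cut. If exactly one $z\in Q_\xi$ has $s(z)=i$, then $(e_\xi)_{ii}\ge1$, so there is a loop at $i$ labelled $w'$. If several do, then $(e_\xi)_{ii}=2$, so there are at least $2^m\ge|Q_\xi|$ such loops.
\end{proof}

We fix one such factorization and one such family of loops for each link.

\subsection{Cycles of weight zero}

By compactness there is a positive multiple $L$ of $k$ such that, if $x\in X_0$ and $\pi x$ agrees with $\xi\in P$ on $[-L,L]$, then $x$ agrees with a point of $Q_\xi$ on $[-k,k]$. Points of $Q$ which agree on $k$ consecutive coordinates are equal. Applying these facts to the shifts of $x$ gives, for every $N\ge1$:
\begin{itemize}
\item[(W3)] If $x\in X_0$ and $\pi x$ agrees with $\xi\in P$ on $[-N-L,N+L)$, then $x$ agrees with a point of $Q_\xi$ on $[-N,N)$.
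\end{itemize}

Define a finite graph $\Gamma$ with vertex set $Q$, whose edges carry letters. For each slide $(\xi,\xi_0,T\xi)$ and each $z\in Q_\xi$ there is an edge from $z$ to $Tz$. For each link $(\xi,w,\eta)$, each $z\in Q_\xi$ and each $z'\in Q_\eta$, there is one edge from $z$ to $z'$ for every path $\omega$ in $G$ from $s(z)$ to $s(z')$ with label $\xi_{[0,L)}\,w\,\eta_{[-L,0)}$.

Let $N$ be a positive multiple of $k$. The \emph{$N$-block} of an edge from $z$ to $z'$ is the following path in $G$ from $s(z)$ to $s(z')$:
\[
z_0\quad\text{for a slide},\qquad\qquad z_{[0,N)}\,\omega\,z'_{[-N,0)}\quad\text{for a link}.
\]
Its label depends only on the letter $(\xi,w,\eta)$ and on $N$, and has matrix $M(w)$ by Lemma \ref{lem:link}. The \emph{weight} $\varphi_N$ of the edge is the sum of $f$ over the positions of the block, in the point where the block is preceded by $z_{(-\infty,0)}$ and followed by $z'_{[0,\infty)}$. The weight of a path is the sum of the weights of its edges.

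If we concatenate the $N$-blocks along any bi-infinite path in $\Gamma$, the block of an edge from $z$ to $z'$ is preceded by $z_{[-N,0)}$ and followed by $z'_{[0,N)}$. So the sum of $f$ over that block differs from its weight by at most
\[
\delta_N=(2N+C_0)\var_Nf,
\]
where $C_0$ does not depend on $N$. By \eqref{eq:small} and monotonicity of the variations, $\delta_N\to0$ along some sequence of multiples of $k$. From now on $N$ runs through this sequence.

For a closed path $C$ with $|C|$ edges, (W1) gives $\varphi_N(C)\le|C|\delta_N$. Passing to a subsequence, we may assume that $\varphi_N(C)$ converges to a limit $\varphi(C)\in[-\infty,0]$ for each of the finitely many simple cycles, and hence for every closed path. Call $C$ \emph{null} if $\varphi(C)=0$. Let $\Gamma_0$ be the subgraph formed by the edges of null closed paths.

\begin{lem}\label{lem:null}
The graph $\Gamma_0$ has the following properties.
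\begin{enumerate}
\item Two finite paths with the same endpoints and the same letters are equal.
\item The letter sequence of every $y\in Y$ is carried by a bi-infinite path.
\end{enumerate}
\end{lem}

\begin{proof}
Each edge $\varepsilon$ of $\Gamma_0$ has a return path $\varepsilon^*$ in $\Gamma_0$ with $\varepsilon\varepsilon^*$ null. If $C=\varepsilon_1\cdots\varepsilon_r$ is a closed path in $\Gamma_0$, then $C^*=\varepsilon_r^*\cdots\varepsilon_1^*$ is closed and $\varphi(C)+\varphi(C^*)=0$. Both terms are nonpositive, so every closed path in $\Gamma_0$ is null.

Suppose the first assertion fails. Appending a common return path, we get distinct null closed paths $C_1,C_2$ with the same base vertex and the same letters. Their $N$-blocks form two loops in $G$ with the same base vertex and the same label, of some length $n$. These loops are distinct: the first edges at which $C_1$ and $C_2$ differ must carry a link, and the block of a link determines $\omega$ and $z'$. Concatenate the two loops according to independent fair coin tosses, and average over $n$ shifts. The resulting invariant measure has entropy $(\log2)/n$ and lies over a periodic orbit. So (W1) gives
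\[
\log2+\min_i\varphi_N(C_i)-|C_1|\delta_N\le0,
\]
which is false for large $N$.

For the second assertion we may assume that $y$ is periodic, since periodic points are dense in $Y$, letters are computed locally, and $\Gamma_0$ is finite. Let $\Lambda$ be the sequence of letters in one period of $y$. Form a periodic sequence $y^{(N)}$ by replacing each piece of $y$ between consecutive cuts with the label of the $N$-blocks of its letter. The matrices of the pieces are unchanged, so $y^{(N)}\in Y$. By (W2) it has a periodic preimage $x\in X_0$ on whose orbit $f$ has mean zero.

At the position corresponding to a cut of type $\xi$, the point $y^{(N)}$ agrees with $\xi$ for $N+L$ coordinates on each side. By (W3), $x$ agrees there with a unique $z\in Q_\xi$ for $N$ coordinates on each side. Across a slide, $z$ is therefore followed by $Tz$. Across a link, $x$ reads $z_{[0,N)}\,\omega\,z'_{[-N,0)}$ with $\omega$ as in the definition of $\Gamma$. Thus $x$ is the concatenation of the $N$-blocks along a closed path $C$ carrying a power of $\Lambda$, and $\varphi_N(C)\ge-|C|\delta_N$.

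By splitting at vertices which repeat at multiples of $|\Lambda|$, we decompose $C$ into closed paths carrying powers $\Lambda^j$ with $j\le|Q|$. One of them, $C'$, satisfies $\varphi_N(C')\ge-|C'|\delta_N$. There are finitely many possibilities for $C'$, so one of them occurs for infinitely many $N$. It is null, and hence lies in $\Gamma_0$.
\end{proof}

\subsection{Proof of the second part of Theorem \ref{thm:dich}}

To each edge $\varepsilon$ of $\Gamma_0$, from $z$ to $z'$ and with letter $(\xi,w,\eta)$, we assign a path $\gamma(\varepsilon)$ in $G$ from $s(z)$ to $s(z')$ with label $w$. For a slide, take $\gamma(\varepsilon)=z_0$. For a link, the path $\omega$ shows that the $(s(z),s(z'))$ entry of $e_\xi M(w)e_\eta=M(w'')$ is positive. So we can take $\gamma(\varepsilon)$ to be the loop $\ell(z)$ followed by a path labelled $w''$ from $s(z)$ to $s(z')$.

Given $y\in Y$ and a path in $\Gamma_0$ carrying its letter sequence, replace each piece of $y$ by the corresponding $\gamma(\varepsilon)$. This gives a point of $\pi^{-1}(y)$. Let $Z$ be the set of all points obtained in this way. It is shift invariant. By Lemma \ref{lem:null}, every $y$ has at least one and at most $|Q|^2$ preimages in $Z$.

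We claim that the vertex $z\in Q$ used at a cut $c$ can be read from a bounded window of the resulting point $x$. The nearby cuts and letters can be read from $\pi x$. If a link begins at $c$, then $x$ continues with $\ell(z)$, which determines $z$. If $k$ consecutive slides begin at $c$, then $x_{[c,c+k)}=z_{[0,k)}$. Otherwise a link begins after $j<k$ slides, and it determines $T^jz$. This proves the claim.

Now let $n$ be large, and suppose that every subword of length $2n+1$ of $x\in X$ occurs in $Z$. For each cut $c$ of $\pi x$, choose a point of $Z$ which agrees with $x$ on $[c-n,c+n]$. It provides an edge $\varepsilon$ of $\Gamma_0$, with the correct letter, such that $x$ equals $\gamma(\varepsilon)$ from $c$ to the next cut. By the claim, the endpoints of these edges depend only on $x$, so the edges join into a path. Hence $x\in Z$.

Thus $Z$ is a shift of finite type and a finite-to-one subfactor. We have shown that \eqref{eq:small} implies the existence of such a subfactor, as required. \qed

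\section{Phase transition and open questions}

For moduli of the form $c/n$, Theorem \ref{thm:oracle} places the loss of full support exactly at $c=1/2$, for every infinite-to-one map on an irreducible shift of finite type. When there is a finite-to-one subfactor of finite type, Walters-type compensation functions appear as soon as $c>1/2$. For other maps they can appear much later, and before that there may be no compensation function of any kind.

\begin{prop}\label{prop:K}
Let $G$ have vertices $1,\dots,K$, where $K\ge2$. Give each vertex $i$ two loops, labelled $0$ and $i$, and give each ordered pair $(i,j)$, including $i=j$, an edge labelled $*$. Then every compensation function for this labelling satisfies
\[
\var_nf\ge\frac{\log K}{8n+4}\qquad\text{for all }n\ge1 .
\]
\end{prop}

\begin{proof}
Let $\alpha_i$ be the loop labelled $0^n\,i\,0^n$, and let $\sigma_{ij}$ be the path from $i$ to $j$ labelled $0^n{*}\,0^n$. The weight $\varphi$ of such a block is the sum of $f$ over it when it is extended on both sides by loops labelled $0$. In any concatenation of these blocks, the sum of $f$ over a block differs from its weight by at most $\delta=(2n+1)\var_nf$.

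The points $\alpha_i^\infty$ and $(\alpha_i\sigma_{ij}\alpha_j\sigma_{ji})^\infty$ are the only preimages of their images, so $f$ has mean zero on their orbits by \eqref{eq:comp}. Hence $|\varphi(\alpha_i)|\le\delta$ and $\varphi(\sigma_{ij})+\varphi(\sigma_{ji})\ge-6\delta$. Now concatenate the blocks $\sigma_{ij}$ along a sequence of independent uniform vertices, and average over shifts. This gives a measure over a periodic orbit, with entropy $\log K$ per block and with expected sum of $f$ at least $-4\delta$ per block. By \eqref{eq:comp}, $\log K\le4\delta$.
\end{proof}

These maps fall under the second case of Theorem \ref{thm:dich}, since they have no compensation function with the modulus \eqref{eq:modulus}. The proof of Theorem \ref{thm:upper} gives them a Walters-type function with $\var_nf\le21\log K/(n+2)$. So that construction is optimal up to an absolute factor, even among all compensation functions.

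Antonioli conjectured that some factor map between subshifts has no continuous compensation function \cite[Conjecture 5.1]{A}. This is true even when $X$ has specification, so that property cannot replace soficity in Theorem \ref{thm:upper}.

\begin{prop}
There is a factor map from a subshift with specification onto a full shift which has no continuous compensation function.
\end{prop}

\begin{proof}
Let $c_1c_2\cdots$ be a sequence over $\{0,0'\}$ which is generic for the uniform Bernoulli measure $\mu$. Define $X\subset\{0,0',1,2\}^{\Z}$ by forbidding the words $2w2$ with $w\in\{0,0'\}^n$, $n\ge1$ and $w\ne c_1\cdots c_n$. If $u$ and $v$ occur in $X$ then so does $u1v$, so $X$ has specification. Identifying $0'$ with $0$ gives a factor map $\pi$ onto $\{0,1,2\}^{\Z}$.

The point $(20^n)^\infty$ has the single preimage $(2c_1\cdots c_n)^\infty$. Let $\mu_n$ be the invariant measure on the orbit of this preimage. If $f$ were a compensation function, \eqref{eq:comp} would give $\int f\,d\mu_n=0$. Since $\mu_n\to\mu$, we would have $\int f\,d\mu=0$. But $\pi\mu$ is the point mass at $0^\infty$, so $h(\mu\mid\pi\mu)=\log2$, contradicting \eqref{eq:comp}.
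\end{proof}

Two questions remain open. In the second case of Theorem \ref{thm:dich} we have found the admissible moduli only up to a multiplicative constant, and our lower bound for $\liminf n\var_nf$ depends on $f$. What is the best constant for a given $\pi$? Also, Theorem \ref{thm:dich} characterizes property P2 of \cite{HMW} in terms of compensation functions, but gives no algorithm, because the size of the graph $\Gamma$ depends on $X_0$. Is it decidable which of the two cases holds?

\end{document}
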